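\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[Euler approximation in path space]{On the exact rate of convergence of Euler approximation in the Wasserstein distance on path space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The laws of a nondegenerate diffusion in $\R^d$ and of its Euler approximation with $n$ steps are compared in the Wasserstein distance generated by the supremum norm. For a smooth diffusion coefficient and a $\beta$-H\"older drift, the distance is shown to be $O(n^{-1}\ln n)$ if $\beta\geq1/2$ and $O(n^{-1/2-\beta})$ if $\beta<1/2$. Both rates are optimal, and the logarithm is needed even for smooth coefficients. The general rates known before, for smooth coefficients, were $n^{-2/3+\epsilon}$ for $d=1$ and $n^{-1/2}$ for $d\geq2$.
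\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Wiener process on a probability space $(\Omega,\F,\PP)$, with augmented filtration $(\F_t)$. This note is about the stochastic differential equation (SDE)
\begin{equation}
X_t=x_0+\int_0^tb(X_s)ds+\int_0^t\sigma(X_s)dW_s,\quad t\in[0,1],\label{m1}
\end{equation}
under the following assumption, in which $\beta\in(0,1)$.

\medskip
\textbf{A}$(\beta)$. \emph{(i) The $d\times d$ matrix $\sigma$ is bounded together with its derivatives of all orders, and $a:=\sigma\sigma^{\ast}\geq c_0I_d$ for some $c_0>0$;}

\emph{(ii) the drift $b$ is bounded and $\beta$-H\"older continuous.}
\medskip

For $n\geq2$ put $\pi_n(s)=\lfloor ns\rfloor/n$. The Euler approximation of (\ref{m1}) is
\begin{equation}
X_t^n=x_0+\int_0^tb(X^n_{\pi_n(s)})ds+\int_0^t\sigma(X^n_{\pi_n(s)})dW_s.\label{m2}
\end{equation}
We measure its error by the Wasserstein distance between the laws of the whole trajectories,
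\[
\WW_p(X^n,X)=\inf\Big(\E\sup_{0\leq t\leq1}|\xi_t-\xi'_t|^p\Big)^{1/p},\quad p\geq1,
\]
where the infimum is over all pairs $(\xi,\xi')$ with $\xi$ distributed as $X^n$ and $\xi'$ as $X$.

For smooth coefficients the strong error is of order $n^{-1/2}$, and in general no smaller (see \cite{kp}). The weak error at a fixed time is of order $n^{-1}$ (see \cite{tt}, \cite{bt}). The problem of locating $\WW_p(X^n,X)$ between these two rates was taken up by Alfonsi, Jourdain and Kohatsu-Higa. In \cite{ajk1} they proved, for $d=1$ and smooth nondegenerate coefficients, that
\begin{equation}
\WW_p(X^n,X)\leq C_\epsilon n^{-2/3+\epsilon},\quad\epsilon>0.\label{old}
\end{equation}
In \cite{ajk2} they obtained the rate $n^{-1}\sqrt{\ln n}$ in any dimension, but for one-time marginals only. Cl\'ement and Gloter \cite{cg} used the Koml\'os--Major--Tusn\'ady construction \cite{kmt} to improve (\ref{old}) to $n^{-1}\ln n$ when $d=1$ and $\sigma$ is linear. The same construction was applied by Davie \cite{da} to a different scheme for vector SDEs. To our knowledge, the correct rate for (\ref{m2}) has remained open: (\ref{old}) has not been improved for general $\sigma$, and no general bound better than $n^{-1/2}$ is known for $d\geq2$.

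For H\"older coefficients, the weak order $\beta/2$ at a fixed time goes back to \cite{mp}. When the noise is additive, any order below $(1+\beta)/2$ is known, both for the strong error \cite{bdg} and for the weak error with bounded measurable test functions \cite{ho}. See also \cite{jm} for recent work on weak errors with additive noise and singular drift.

Our starting point is the method of Mikulevi\v{c}ius and Xu \cite{mx}, who studied the strong error for SDEs with stable noise. They apply the It\^o--Tanaka trick (see \cite{fgp}) to the scheme itself. A solution of the Kolmogorov equation is evaluated along $X^n$, and the H\"older drift is thereby replaced with Lipschitz terms and explicit discretization errors. Here we correct that solution by a term of size $1/n$, so that the main part of the error becomes one stochastic integral $\int R\,dW$. A second use of the trick shows that $\int R\,dt$ has size $1/n$, although $R$ has size $n^{-1/2}$. We then prove that such a stochastic integral moves the law of the path by at most $Cn^{-1}\ln n$ (Proposition \ref{abs}). The outcome is the following statement.

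\begin{proposition}
\label{pro1}Let $d\geq1$, $\beta\in(0,1)$, and let \textbf{A}$(\beta)$ hold. For every $p\in[1,\infty)$ and $n\geq2$,
\[
\WW_p(X^n,X)\leq C\varepsilon_n,\qquad
\varepsilon_n:=\left\{\begin{array}{ll}
n^{-1/2-\beta}&\text{if }\beta<1/2,\\
n^{-1}\ln n&\text{if }\beta\geq1/2.
\end{array}\right.
\]
The constant $C$ depends only on $d,\beta,p,\sigma$ and an upper bound for the H\"older norm of $b$.
\end{proposition}

In particular the rate $n^{-1}\ln n$ holds for all bounded Lipschitz drifts. It cannot be improved by assuming more smoothness, so the rate $n^{-1}$ of the weak error is false in path space.

\begin{proposition}
\label{pro2}Let $d=1$, $b=0$, $x_0=1$. Let $\sigma$ satisfy \textbf{A}$(\beta)$(i) and $\sigma(x)=x$ for $x\in[1/2,3/2]$. Then there is $c>0$ such that for all large $n$,
\[
\WW_1(X^n,X)\geq cn^{-1}\ln n.
\]
\end{proposition}

The other rate in Proposition \ref{pro1} is optimal as a bound over a ball of H\"older drifts. Hence the threshold $\beta=1/2$ is exact as well.

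\begin{proposition}
\label{pro3}Let $d=2$, $\sigma=I_2$, $x_0=0$, $\beta\in(0,1/2)$. There are $c>0$ and drifts $b_n$ with uniformly bounded $\beta$-H\"older norms such that, for all large $n$, the solutions of (\ref{m1}) and (\ref{m2}) with $b=b_n$ satisfy
\[
\WW_1(X^n,X)\geq|\E X_1^n-\E X_1|\geq cn^{-1/2-\beta}.
\]
\end{proposition}

Both examples extend to higher dimensions by adding independent coordinates. For path-dependent functionals, Proposition \ref{pro1} gives at once

\begin{corollary}
Let \textbf{A}$(\beta)$ hold. If $F:C([0,1];\R^d)\to\R$ has Lipschitz constant $1$ in the supremum norm, then
\[
|\E F(X^n)-\E F(X)|\leq C\varepsilon_n,
\]
with $C$ independent of $F$.
\end{corollary}

Section 2 contains the notation, the estimates for Kolmogorov equations and the perturbation result mentioned above. Propositions \ref{pro1}--\ref{pro3} are proved in Section 3. The standard facts that we quote are stated in the Appendix.

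\section{Notation and Auxiliary Results}

\subsection{Notation}

Throughout, $h=1/n$, $t_k=kh$ and $I_k=[t_k,t_{k+1}]$. A \emph{grid interval} is an interval $[t_k,t_l]$. We write $\osc(f;I)=\sup_{s,t\in I}|f_t-f_s|$, and $|I|$ is the length of $I$. The variables
\[
\zeta_k=1+h^{-1/2}\osc(W;I_k)
\]
are i.i.d. Their law has Gaussian tails and does not depend on $n$.

Let $\tau_m=2^mh$ for $0\leq m\leq m_\ast$, where $m_\ast$ is determined by $\tau_{m_\ast}\in[1,2)$. For $t\in[0,1]$ set
\[
\Lambda_m(t)=\big[(\lfloor t/\tau_m\rfloor-5)\tau_m,\ (\lfloor t/\tau_m\rfloor+5)\tau_m\big]\cap[0,\infty).
\]
These grid intervals increase with $m$. For fixed $m$ there are at most $C/\tau_m$ of them. Some processes will be used after time $1$, but never after time $11$.

We denote by $\|f\|_\infty$ the supremum norm on $\R^d$, and by $|f|_s$ the norm of the H\"older--Zygmund space $C^s=B^s_{\infty,\infty}(\R^d)$, $s\in\R$. For noninteger $s>0$ this is the usual H\"older space. The norm of $L_q(\Omega)$ is $\|\cdot\|_q$.

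Constants $C,c>0$ never depend on $n$ or on running indices such as $k,m,t,I$. For a random variable $\xi$ and a number $r$,
\[
\xi=O(r)\quad\text{means that}\quad\|\xi\|_q\leq C_qr\ \text{ for every }q<\infty.
\]
Such bounds may be multiplied, by H\"older's inequality. If each of $\xi_1,\dots,\xi_N$ is $O(r)$, then
\begin{equation}
\max_i|\xi_i|=O(rN^{1/4}).\label{max}
\end{equation}
For a function on $\R^d$, the symbol $O(r)$ refers to the supremum norm.

\subsection{Auxiliary Results}

\subsubsection{Kolmogorov equations for the diffusion and for the scheme}

Assume \textbf{A}$(\beta)$. Let $L^0=\frac12\sum a_{ij}\partial^2_{ij}$ and $L=L^0+b\cdot\nabla$. By Schauder theory (\cite{kr}, Chapter 4), we can fix $\lambda$ so large that $\lambda u-Lu=b$ has a solution $u:\R^d\to\R^d$ with $|u|_{2+\beta}\leq C$ and Lipschitz constant at most $1/2$. As in \cite{fgp}, put
\begin{equation}
\phi(x)=x+u(x),\quad B=\lambda u\circ\phi^{-1},\quad G=(\nabla\phi\,\sigma)\circ\phi^{-1}.\label{zv}
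\end{equation}
Then $\phi^{-1}$ is $2$-Lipschitz, $L\phi=\lambda u$, and
\begin{equation}
|B|_{1+\beta}+|G|_{1+\beta}+\|G^{-1}\|_\infty\leq K\label{BG}
\end{equation}
for a constant $K$. By It\^o's formula, $Y=\phi(X)$ solves
\begin{equation}
dY_t=B(Y_t)dt+G(Y_t)dW_t.\label{Y}
\end{equation}

We need an analogue of $\phi$ for the scheme. Define
\[
Q^x_sf(y)=\E f(y+sb(x)+\sigma(x)W_s),\qquad T_sf(x)=\E f(x+\sigma(x)W_s),
\]
\[
L_hf(x)=h^{-1}\big(Q^x_hf(x)-f(x)\big),\qquad L_h^0=h^{-1}(T_h-1).
\]
Thus $L_h$ is the generator of the Euler chain. Taylor's formula for the smooth function $y\mapsto\E f(y+\sigma(x)W_h)$ gives
\begin{align}
\|(L_h-L_h^0)f\|_\infty&\leq C\min\{\|\nabla f\|_\infty,\ h^{-1/2}\|f\|_\infty\},\label{d1}\\
\|(L_h-L^0_h)f-b\cdot T_h\nabla f\|_\infty&\leq C\min\{h\|\nabla^2f\|_\infty,\ \|f\|_\infty\}.\label{d2}
\end{align}

We say that a pseudodifferential operator depending on $h$ (and on $s\in(0,h]$) has \emph{order} $m$ if its symbol is bounded in $S^m_{1,0}$ uniformly in these parameters; see Lemma \ref{pdo}. Let $q_0(x,\xi)=\frac12a(x)\xi\cdot\xi$ and $q_1=1+q_0$. Suppose $\Phi$ is smooth on $[0,\infty)$ and $|\Phi^{(j)}(z)|\leq C_j(1+z)^{-1-j}$ for all $j\geq0$. By the chain rule and ellipticity, for $i=0,1$,
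\[
|\partial_x^\gamma\partial_\xi^\alpha\Phi(hq_i)|\leq C_{\alpha\gamma}(1+h|\xi|^2)^{-1}(1+|\xi|)^{-|\alpha|}.
\]
So $h^{j/2}\Phi(hq_i)$ has order $-j$ for $j=0,1,2$. The symbol of $T_s$ is $e^{-sq_0}$. Taking $\Phi(z)=e^{-z}$, $(1-e^{-z})/z$ and $(e^{-z}-1+z)/z^2$, we obtain for $j=0,1,2$ and $0<s\leq h$:
\begin{equation}
\begin{array}{ll}
h^{j/2}T_h&\text{has order }-j,\\
h^{j/2-1}(T_s-1)&\text{has order }2-j,\\
h^{j/2-1}(L^0_h-L^0)&\text{has order }4-j.
\end{array}\label{ord}
\end{equation}

Let $S$ be the operator with symbol $h/(e^{hq_1}-1)$. The choice $\Phi(z)=z/(e^z-1)$ shows that it has order $-2$. Put $\Pi f=-hf-Sf$. The product of the symbols of $L_h^0$ and $\Pi$ is
\[
\frac{e^{hq_1}-e^h}{e^{hq_1}-1}=1-\frac{e^h-1}{h}\cdot\frac{h}{e^{hq_1}-1}.
\]
Applying Lemma \ref{pdo}(ii) to $L_h^0S$, we conclude that
\begin{equation}
L_h^0\Pi=1+\Gamma,\quad\text{where }\Gamma\text{ has order }-1.\label{par}
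\end{equation}

It is convenient to use the norm
\[
\|\psi\|_\K=|\psi|_{\beta-1}+h^{1/2}|\psi|_\beta.
\]
Multiplication by an entry of $\sigma$ is bounded in this norm.

\begin{lemma}
\label{l1}(i) For $0<s\leq h$,
\[
\|h^{-1}(T_s-1)f\|_\K\leq C|f|_{1+\beta},\qquad\|T_h\nabla f\|_\K\leq C|f|_\beta.
\]

(ii) If $\|\psi\|_\K\leq1$, then $b\psi=\psi'+\psi''$ with $\|\psi'\|_\K\leq C$ and $\|\psi''\|_\infty\leq C\varepsilon_n/h$.

(iii) If $\|\psi\|_\K\leq1$, then $\chi=\Pi\psi$ satisfies
\[
|\chi|_\beta\leq C,\quad|\chi(x)-\chi(y)|\leq C(|x-y|+h^{1/2}),\quad\|L_h\chi-\psi\|_\infty\leq C.
\]
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{ord}) with $j=0,1$.

(ii) In the notation of Lemma \ref{pdo}(iii), let $\psi'=b\prec\psi+\psi\prec b$ and $\psi''=b\odot\psi$. Then $\|b\prec\psi\|_\K\leq C$, $|\psi\prec b|_{2\beta-1}\leq C$, and $|\psi\prec b|_\beta\leq C\|\psi\|_\infty\leq Ch^{-1/2}$. Hence $\|\psi'\|_\K\leq C$. Further,
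\[
\|\psi''\|_\infty\leq C\sum_{j\geq0}2^{-2j\beta}\min\{2^j,h^{-1/2}\}.
\]
This sum is at most $Ch^{\beta-1/2}$ if $\beta<1/2$, at most $C\ln n$ if $\beta=1/2$, and bounded if $\beta>1/2$.

(iii) We have $|h\psi|_\beta\leq h^{1/2}$ and $|S\psi|_{1+\beta}\leq C$. This gives the first two bounds. Applying (\ref{d1}) to $h\psi$ and $S\psi$ separately, we get $(L_h-L_h^0)\chi=O(1)$. Finally, $L_h^0\chi-\psi=\Gamma\psi$ is bounded in $C^\beta$ by (\ref{par}).
\end{proof}

\begin{lemma}
\label{l2}There is $w=w_n$ with $|w|_\beta\leq C$ such that $\phi_n=\phi+hw$ satisfies
\[
\|L_h\phi_n-\lambda u\|_\infty\leq C\varepsilon_n.
\]
\end{lemma}

\begin{proof}
Let $g=h^{-1}(L_h^0-L^0)u$. By (\ref{ord}), $|g|_{\beta-2+j}\leq Ch^{-j/2}$ for $j=0,1,2$. Hence $w_0=\Pi g$ satisfies $|w_0|_\beta\leq C$, and $\|\Gamma g\|_\K\leq C$. The operators $L_h$ and $L$ agree on linear functions. Therefore (\ref{d2}) and (\ref{par}) give
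\begin{align*}
L_h\phi-\lambda u&=L_hu-Lu=h\big[g+b\cdot L_h^0\nabla u+O(1)\big],\\
L_hw_0&=g+\Gamma g+b\cdot T_h\nabla w_0+O(1).
\end{align*}
By Lemma \ref{l1}(i), $L_h^0\nabla u$ and $T_h\nabla w_0$ are bounded in $\|\cdot\|_\K$. By Lemma \ref{l1}(ii),
\[
L_h(\phi-hw_0)-\lambda u=h\psi+O(\varepsilon_n),\qquad\|\psi\|_\K\leq C.
\]
By Lemma \ref{l1}(iii), $w=-w_0-\Pi\psi$ has the required properties.
\end{proof}

\subsubsection{Some estimates of martingales}

A vector-valued $(\F_{t_k})$-martingale $(M_k)_{0\leq k\leq n}$ will be called \emph{admissible} if
\[
|M_{k+1}-M_k|\leq Kh^{1/2}\zeta_k,\quad0\leq k<n.
\]
We keep it constant for $k\geq n$ and regard it as a function of $t_k$. For a grid interval $I$ put
\[
\omega(I)=\osc(M;I)+\osc(W;I)+|I|^{1/2}.
\]
We also consider progressively measurable matrix processes $R$ such that
\begin{equation}
\int_{I_k}|R_t|^2dt\leq K^2h^2\zeta_k^2,\quad0\leq k<n.\label{R1}
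\end{equation}
In the rest of this section the constants may depend on $K$ and on the dimension of $M$.

\begin{lemma}
\label{l3}(i) If $M$ is admissible, then $\omega(I)=O(|I|^{1/2})$ and
\[
\sup_{t\leq1}\sum_{m=0}^{m_\ast}\tau_m^{-1}\omega(\Lambda_m(t))^2=O(\ln n).
\]

(ii) If (\ref{R1}) holds and $N=\int R\,dW$, then $\osc(N;I_k)=O(h)$ and
\[
\max_{k<n}\osc(N;I_k)=O(h\ln n).
\]
\end{lemma}

\begin{proof}
(i) Given $\F_{t_k}$, each coordinate of $M_{k+1}-M_k$ is centered and sub-Gaussian with variance parameter $Ch$. The maximal inequality for exponential supermartingales gives, for every grid interval $I=[s,s']$,
\begin{equation}
\E\big[\exp(c\,\omega(I)^2/|I|)\,\big|\,\F_s\big]\leq C.\label{sg}
\end{equation}
This proves the first claim.

Fix $t$. Up to endpoints, $\Lambda_m(t)\setminus\Lambda_{m-1}(t)$ consists of at most two grid intervals of length at most $10\tau_m$. Let $o_m$ be the sum of $\omega$ over them, and let $o_0=\omega(\Lambda_0(t))$. Then $\omega(\Lambda_m(t))\leq\sum_{j\leq m}o_j$. By Young's inequality for convolutions,
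\[
\sum_m\tau_m^{-1}\omega(\Lambda_m(t))^2\leq\sum_m\Big(\sum_{j\leq m}2^{(j-m)/2}\tau_j^{-1/2}o_j\Big)^2\leq C\sum_j\tau_j^{-1}o_j^2.
\]
The intervals involved do not overlap. Using (\ref{sg}) for each of them, from the last one in time to the first, we get
\[
\E\exp\Big(c\sum_j\tau_j^{-1}o_j^2\Big)\leq C^{m_\ast+1}\leq n^C.
\]
The sum depends on $t$ only through $\lfloor nt\rfloor$, so a union bound finishes the proof.

(ii) For continuous martingales and $q\geq2$, the Burkholder--Davis--Gundy (BDG) inequality holds in $L_q$ with constant $C\sqrt q$. Also $\|\zeta_k\|_q\leq C\sqrt q$. Thus $\|\osc(N;I_k)\|_q\leq Cqh$, and the $L_q$-norm of the maximum is at most $Cqhn^{1/q}$. To bound its $L_p$-norm, take $q=2+p+\ln n$.
\end{proof}

\subsubsection{Equivalent variations of a diffusion}

In this subsection $W$ may be any Wiener process with respect to $(\F_t)$. Let (\ref{BG}) hold, and let $Z$ solve (\ref{Y}) with a deterministic initial value. Let $G_j$ be the columns of $G$. For a continuous adapted process $A$, denote by $\U[A]$ the solution of the linearized equation
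\[
U_t=A_t+\int_0^t\nabla B(Z_r)U_rdr+\sum_j\int_0^t\nabla G_j(Z_r)U_rdW^j_r.
\]
By the BDG and Gronwall inequalities, for $q\geq2$ and $T\leq11$,
\begin{equation}
\big\|\sup_{t\leq T}|\U[A]_t|\big\|_q\leq C_q\big\|\sup_{t\leq T}|A_t|\big\|_q.\label{stab}
\end{equation}
Let $J$ be the matrix solution with $A=I_d$. It is invertible, and $J^{-1}$ also solves a linear SDE with bounded coefficients. Hence $\sup_t|J_t^{\pm1}|=O(1)$ and $\osc(J^{\pm1};I)=O(|I|^{1/2})$. For a progressively measurable $\R^d$-valued process $v$ put
\[
\delta(v)=\int v_r\cdot dW_r,\qquad D_vZ_t=J_t\int_0^tJ_r^{-1}G(Z_r)v_rdr=\U\Big[\int_0^\cdot G(Z_r)v_rdr\Big]_t.
\]

A \emph{test function} is $F(Z)=F(Z_{s_1},\dots,Z_{s_l})$, where $F$ is smooth with bounded gradient. For a random path $V$, not necessarily adapted, let $\langle\nabla F(Z),V\rangle=\sum_i\nabla_iF(Z)\cdot V_{s_i}$. We write $V\simeq V'$ if
\[
\E\langle\nabla F(Z),V\rangle=\E\langle\nabla F(Z),V'\rangle\quad\text{for all test functions.}
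\]
In other words, the perturbations $V$ and $V'$ change the law of $Z$ in the same way, to first order.

The next lemma is the main step. If the integrand of a stochastic integral has zero time average, then the lasting effect of the integral can be made smaller by the square root of the length of its support.

\begin{lemma}
\label{l4}Let $0\leq s\leq1$ and $0<\tau\leq2$. Let $v$ be a progressively measurable $d\times d$ matrix process vanishing outside $[s,s+2\tau]$, with
\[
\int v_rdr=0,\qquad[v]:=\Big(\int|v_r|^2dr\Big)^{1/2}=O(h).
\]
Put $s'=s+3\tau$ and
\[
\Theta=\sup_t\Big|\int_0^tv_rdW_r\Big|+\tau^{-1/2}[v]\osc(W;[s,s']).
\]
Then there is a continuous random path $V\simeq\U[\int v\,dW]$ such that

(i) $V=0$ on $[0,s]$, and $\sup_{s\leq t\leq s'}|V_t|\leq C\Theta+O(h\tau^{1/2})$;

(ii) $V_t=J_tJ_{s'}^{-1}\xi$ for $t\geq s'$, where $\xi$ is $\F_{s'}$-measurable and
\[
\xi=O(h\tau^{1/2}),\qquad\E[\xi|\F_s]=O(h\tau).
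\]
\end{lemma}

\begin{proof}
Let $v^i$ be the $i$-th row of $v$, written as a column. Let $e^i$ be the $i$-th column of $\tau^{-1}G(Z_s)^{-1}1_{(s+2\tau,s']}$. Define
\[
U=\U\Big[\int v\,dW\Big],\quad N=\sum_{i=1}^d\big(\delta(v^i)D_{e^i}Z-\delta(e^i)D_{v^i}Z\big),\quad V=U-N.
\]

\emph{Equivalence.} We claim that for every test function,
\begin{align*}
\E\big[\delta(v^i)\langle\nabla F(Z),D_{e^i}Z\rangle\big|\F_s\big]&=\E\big[F(Z)\delta(v^i)\delta(e^i)\big|\F_s\big]\\
&=\E\big[\delta(e^i)\langle\nabla F(Z),D_{v^i}Z\rangle\big|\F_s\big].
\end{align*}
For the first equality, apply Lemma \ref{ibp} to $F(Z)$ in the direction $e^i$, conditionally on $\F_{s+2\tau}$, and note that $\delta(v^i)$ is $\F_{s+2\tau}$-measurable. For the second, apply it to $F(Z)(W^j_{s'}-W^j_{s+2\tau})$ in the direction $v^i$, conditionally on $\F_s$. The increments of $W$ here have zero derivative in that direction, and $\delta(e^i)$ is a combination of them with bounded $\F_s$-measurable coefficients. Hence $V\simeq U$. Linear test functions give in addition
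\begin{equation}
\E[N_{s'}|\F_s]=0.\label{mean}
\end{equation}

\emph{Estimate on $[s,s']$.} All remainders below are estimated with the supremum over $s\leq r\leq t\leq s'$ inside the norm. By (\ref{stab}) and the BDG inequality, $U_t=O(h)$ and $U_t=\int_s^tv\,dW+O(h\tau^{1/2})$. Since $J_tJ_r^{-1}G(Z_r)=G(Z_s)+O(\tau^{1/2})$, we have
\[
D_{e^i}Z_t=\kappa_t\iota_i+O(\tau^{1/2}),\qquad D_{v^i}Z_t=G(Z_s)\int_s^tv_r^idr+O(h\tau).
\]
Here $\iota_i$ is the $i$-th unit vector and $\kappa_t=\tau^{-1}(t-s-2\tau)^+$. Also $\delta(v^i)=O(h)$, and $|\delta(e^i)|\leq C\tau^{-1}\osc(W;[s,s'])=O(\tau^{-1/2})$. Therefore
\[
V_t=\int_s^tv\,dW-\kappa_t\int_s^{s'}v\,dW+\sum_i\delta(e^i)G(Z_s)\int_s^tv^i_rdr+O(h\tau^{1/2}).
\]
The explicit terms are bounded by $C\Theta$, which proves (i).

At $t=s'$ the first two terms cancel and the third vanishes. So $\xi:=V_{s'}=O(h\tau^{1/2})$. By (\ref{mean}),
\[
\E[\xi|\F_s]=\E[U_{s'}|\F_s]=\E\Big[\int_s^{s'}\nabla B(Z_r)U_rdr\Big|\F_s\Big]=O(h\tau).
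\]
After time $s'$, each of $U$, $D_{e^i}Z$, $D_{v^i}Z$ solves the homogeneous linearized equation. This gives (ii).
\end{proof}

\subsubsection{Perturbation by a stochastic integral with oscillating integrand}

We now apply Lemma \ref{l4} on all dyadic scales. As in \cite{kmt}, the logarithm counts the scales. The first step of the proof, a strong restoring drift that is paid for by a change of measure, is borrowed from the method of generalized couplings (see \cite{ks}).

\begin{proposition}
\label{abs}Let (\ref{BG}) hold. Let $R$ satisfy (\ref{R1}) and, for an admissible martingale $M$,
\begin{equation}
\Big|\int_{t_k}^{t_l}R_tdt\Big|\leq Kh\big(|M_l-M_k|+(t_l-t_k)^{1/2}\big),\quad0\leq k<l\leq n.\label{R2}
\end{equation}
Let $Y$ solve (\ref{Y}), and let
\begin{equation}
d\hat Y_t=B(\hat Y_t)dt+\big(G(\hat Y_t)+R_t\big)dW_t,\qquad\hat Y_0=Y_0=y_0\in\R^d.\label{Yhat}
\end{equation}
Then $\WW_p(\hat Y,Y)\leq C_ph\ln n$ for every $p\in[1,\infty)$.
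\end{proposition}

\begin{proof}
\emph{A process that follows $\hat Y$.} On $[0,1]$ let
\[
dY'_t=B(Y'_t)dt+G(Y'_t)dW_t+h^{-1}(\hat Y_t-Y'_t)dt,\quad Y'_0=y_0,
\]
and put $\Delta=\hat Y-Y'$. Then
\begin{equation}
d\Delta_t=-h^{-1}\Delta_tdt+dN_t,\qquad dN_t=(R_t+\gamma_t)dW_t+\alpha_tdt,\label{Del}
\end{equation}
where $|\gamma_t|+|\alpha_t|\leq C|\Delta_t|$. Thus $\Delta_t=\int_0^te^{-(t-r)/h}dN_r$. Integrating by parts on each $I_k$, we get
\begin{equation}
|\Delta_t|\leq C\sum_{k\leq l}e^{k-l}\osc(N;I_k),\quad t\in I_l.\label{Del2}
\end{equation}
Let $x_q=\sup_{t\leq1}\|\Delta_t\|_q<\infty$, $q\geq2$. By Lemma \ref{l3}(ii) and (\ref{Del2}), $x_q\leq C_q(h+h^{1/2}x_q)$. Hence $x_q\leq C_qh$ for $n\geq n_0(q)$. For the remaining $n$ this follows from the usual moment bounds. The terms with $\gamma$ and $\alpha$ therefore contribute $O(h^{3/2})$ to each $\osc(N;I_k)$. By (\ref{Del2}), (\ref{max}) and Lemma \ref{l3}(ii),
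\begin{equation}
\Delta_t=O(h),\qquad\sup_{t\leq1}|\Delta_t|=O(h\ln n).\label{Del3}
\end{equation}

It\^o's formula for $|\Delta|^2$, together with (\ref{R1}) and (\ref{Del3}), gives
\[
\frac2h\int_0^1|\Delta_t|^2dt\leq\int_0^1|R_t+\gamma_t|^2dt+2\int_0^1\Delta_t\cdot dN_t\leq Ch^2\sum_{k<n}\zeta_k^2+O(h^{3/2}\ln n).
\]
Moreover $h\sum_{k<n}\zeta_k^2=\E\zeta_0^2+O(h^{1/2})$. So there is a constant $K_1$ such that
\[
\vartheta=1\wedge\inf\Big\{t:\int_0^t|\Delta_r|^2dr\geq K_1h^2\Big\}
\]
satisfies $\PP(\vartheta<1)\leq C_qn^{-q}$ for every $q$.

Put $f_t=h^{-1}\Delta_t1_{t<\vartheta}$, and let
\[
dZ_t=B(Z_t)dt+G(Z_t)dW_t+f_tdt,\quad Z_0=y_0.
\]
Then $Z=Y'$ on $[0,\vartheta]$ and $\int|f_t|^2dt\leq K_1$. In particular $\sup_{t\leq1}|Z_t-\hat Y_t|=O(1)$. Using this bound on $\{\vartheta<1\}$ and (\ref{Del3}) elsewhere, we obtain
\begin{equation}
\sup_{t\leq1}|Z_t-\hat Y_t|=O(h\ln n).\label{close}
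\end{equation}

\emph{Change of measure.} Let $\theta=G(Z)^{-1}f$ and $\tilde W=W+\int\theta\,dt$. Since $\int|\theta_t|^2dt\leq C$, Girsanov's theorem provides a probability $\tilde\PP$ under which $\tilde W$ is an $(\F_t)$-Wiener process, and
\[
d\PP=\rho_1d\tilde\PP,\qquad\rho_t=1+\int_0^t\rho_r\theta_r\cdot d\tilde W_r.
\]
The variables $\rho^\ast=\sup_t\rho_t$ and $\rho_1^{-1}$ are $O(1)$ under both measures. Hence the symbol $O(\cdot)$ has the same meaning for $\PP$ and $\tilde\PP$. Also $\theta_t=O(1)$ by (\ref{Del3}).

Under $\tilde\PP$ the process $Z$ solves (\ref{Y}) driven by $\tilde W$, so it has the law of $Y$. From now on $\U$, $J$ and $\simeq$ refer to $(\tilde\PP,\tilde W,Z)$, and test functions involve only times in $[0,1]$. By Lemma \ref{ibp} in the direction $\rho\theta$,
\begin{equation}
\E F(Z)-\tilde\E F(Z)=\tilde\E\big[F(Z)(\rho_1-1)\big]=\tilde\E\Big\langle\nabla F(Z),\U\Big[\int\rho f\,dt\Big]\Big\rangle.\label{lin}
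\end{equation}

Before time $\vartheta$, by (\ref{Del}) and the product rule,
\begin{align*}
f\,dt&=-d\Delta+(R+\gamma)(d\tilde W-\theta\,dt)+\alpha\,dt,\\
d(\rho\Delta)&=\rho\,d\Delta+\Delta\,d\rho+\rho(R+\gamma)\theta\,dt.
\end{align*}
When we combine these, the terms $\rho(R+\gamma)\theta\,dt$ cancel:
\[
\rho f\,dt=\rho R\,d\tilde W-d(\rho\Delta)+\Delta\,d\rho+\rho\gamma\,d\tilde W+\rho\alpha\,dt.
\]
Put $\tilde R_t=\rho_tR_t1_{t<\vartheta}$. By (\ref{Del3}) and (\ref{stab}),
\begin{equation}
\sup_{t\leq1}\Big|\U\Big[\int\rho f\,dr\Big]_t-\U\Big[\int\tilde R\,d\tilde W\Big]_t\Big|=O(h\ln n).\label{red}
\end{equation}

\emph{Estimates of $\tilde R$.} Let $A_t=\int_0^{t\wedge\vartheta}R_rdr$ and $\tilde A_t=\int_0^t\tilde R_rdr$, with $\tilde A_t=0$ for $t<0$. Let $I$ be a grid interval with left endpoint $s$. By (\ref{R2}), and by (\ref{R1}) for incomplete steps, $\osc(A;I)\leq Ch\,\omega(I)$. For $t\in I$,
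\[
\tilde A_t-\tilde A_s=\rho_t(A_t-A_s)-\int_s^t(A_r-A_s)d\rho_r.
\]
The supremum over $I$ of the last integral is $O(h|I|)$, because $A_r-A_s=O(h|I|^{1/2})$ and $\rho_r\theta_r=O(1)$. Hence
\[
\tilde\omega(I):=h^{-1}\osc(\tilde A;I)+\osc(\tilde W;I)\leq C\rho^\ast\omega(I)+O(|I|).
\]
By (\ref{max}), the maximum of these remainders over the intervals $\Lambda_m(t)$, $t\leq1$, is $O(\tau_m^{3/4})$. Lemma \ref{l3}(i) now yields
\begin{equation}
\tilde\omega(I)=O(|I|^{1/2}),\qquad\sup_{t\leq1}\sum_m\tau_m^{-1}\tilde\omega(\Lambda_m(t))^2=O(\ln n).\label{sq}
\end{equation}

On $I_k$, before time $\vartheta$, we have
\[
\tilde R\,d\tilde W=\rho_{t_k}R\,dW+(\rho-\rho_{t_k})R\,dW+\rho R\theta\,dt.
\]
The integrals of the last two terms have oscillation $O(h^{3/2})$ on $I_k$. By Lemma \ref{l3}(ii) and (\ref{max}),
\begin{equation}
\max_{k<n}\osc\Big(\int\tilde R\,d\tilde W;I_k\Big)=O(h\ln n).\label{fine}
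\end{equation}

\emph{Delayed averages.} Put $R^{(-1)}=\tilde R$ and $I_{m,j}=[j\tau_m,(j+1)\tau_m)$. For $m=0,\dots,m_\ast$ define $R^{(m)}=0$ on $I_{m,0}$ and
\[
R^{(m)}_t=\tau_m^{-1}\int_{I_{m,j}}R_r^{(m-1)}dr,\quad t\in I_{m,j+1},\ j\geq0.
\]
The delay keeps these processes adapted. Let
\[
v_{m,j}=R^{(m-1)}1_{I_{m,j}}-R^{(m)}1_{I_{m,j+1}},
\]
so that $\int v_{m,j}dt=0$. Since $R^{(m_\ast)}=0$ on $[0,1)$, a telescoping sum gives
\begin{equation}
\tilde R=\sum_{m=0}^{m_\ast}\ \sum_{j:\,j\tau_m<1}v_{m,j}\quad\text{on }[0,1).\label{tel}
\end{equation}
We apply Lemma \ref{l4} to $v_{m,j}$, with $\tau=\tau_m$ and $s=j\tau_m$. Denote by $\Theta_{m,j}$, $V^{m,j}$, $\xi_{m,j}$ the corresponding objects. We have to check that $[v_{m,j}]=O(h)$ and to estimate $\Theta_{m,j}$.

For $m=0$ we have $[v_{0,j}]\leq Ch\rho^\ast\zeta_j=O(h)$. Since $\max_{j<n}\zeta_j=O(\sqrt{\ln n})$, the bounds (\ref{sq}) and (\ref{fine}) give $\max_j\Theta_{0,j}=O(h\ln n)$.

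By induction on $m$,
\[
\int_0^{j\tau_m}R_r^{(m)}dr=\tilde A_{(j-2)\tau_m+h},\quad j\geq0.
\]
Consequently, for $m\geq1$ the process $v_{m,j}$ consists of three constant pieces, and
\[
|v_{m,j}|\leq2h\tau_m^{-1}\tilde\omega(I^\ast),\qquad I^\ast=[(j-1)^+\tau_m,(j+3)\tau_m].
\]
So $[v_{m,j}]=O(h)$ and $\Theta_{m,j}\leq Ch\tau_m^{-1}\tilde\omega(I^\ast)^2$.

Call $(m,j)$ \emph{active} at time $t$ if $j\tau_m\leq t<(j+3)\tau_m$. For each $m$, at most three pairs are active at $t$, and for them $I^\ast\subset\Lambda_m(t)$. By (\ref{sq}),
\begin{equation}
\sup_{t\leq1}\sum_{(m,j)\text{ active at }t}\Theta_{m,j}=O(h\ln n).\label{act}
\end{equation}

\emph{Summation.} Let $V=\sum_{m,j}V^{m,j}$, with the range of indices in (\ref{tel}). Then $V\simeq\U[\int\tilde R\,d\tilde W]$. For fixed $m$, the maximum over $j$ of the remainders in Lemma \ref{l4}(i) is $O(h)$, by (\ref{max}). In view of (\ref{act}) and $m_\ast\leq C\ln n$, the active pairs contribute $O(h\ln n)$ to $\sup_{t\leq1}|V_t|$.

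The other pairs of level $m$ contribute to $V_t$ the sum
\[
J_t\sum_{j:\,(j+3)\tau_m\leq t}J^{-1}_{(j+3)\tau_m}\xi_{m,j}.
\]
By Lemma \ref{l4}(ii),
\[
J^{-1}_{(j+3)\tau_m}\xi_{m,j}=J^{-1}_{j\tau_m}\big(\xi_{m,j}-\tilde\E[\xi_{m,j}|\F_{j\tau_m}]\big)+O(h\tau_m).
\]
There are at most $1/\tau_m$ terms, so the remainders add up to $O(h)$. Along each residue class of $j$ modulo $3$, the main terms are martingale differences of size $O(h\tau_m^{1/2})$. By the BDG inequality, the maximum of their partial sums is $O(h)$. Summing over $m$, we find $\sup_{t\leq1}|V_t|=O(h\ln n)$.

\emph{Conclusion.} By (\ref{lin}) and (\ref{red}), there is a random path $V'$ with $\sup_{t\leq1}|V_t'|=O(h\ln n)$ such that, for all test functions,
\[
\E F(Z)-\tilde\E F(Z)=\tilde\E\langle\nabla F(Z),V'\rangle.
\]
Fix $s_1,\dots,s_l\in[0,1]$. Let $\mu_0$ and $\mu_1$ be the laws of $(Z_{s_i})_i$ under $\tilde\PP$ and $\PP$. Apply Lemma \ref{tr} with the norm $\max_i|z_i|$ and the vector field $z\mapsto\tilde\E[(V'_{s_i})_i\,|\,(Z_{s_i})_i=z]$. For $p\geq2$ we get $\WW_p(\mu_0,\mu_1)\leq C_ph\ln n$, with a constant independent of the chosen times.

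Piecewise linear interpolations of $Z$ converge to $Z$ uniformly, in $L_p$ of both measures, as the mesh tends to zero. Hence $\WW_p(Z,Y)\leq C_ph\ln n$, where $Z$ has its law under $\PP$. Together with (\ref{close}), this proves the claim for $p\geq2$, and so for all $p\geq1$.
\end{proof}

\section{Proof of Main Results}

We begin with the upper bound. The two lower bounds do not depend on it.

\subsection{Proof of Proposition \ref{pro1}}

Let $\phi,B,G$ be given by (\ref{zv}), and let $\phi_n=\phi+hw$ be given by Lemma \ref{l2}. Write $x_k=X^n_{t_k}$ and $\bar Y_t=\phi(X^n_t)$.

\begin{lemma}
\label{l5}There is a process $R$ satisfying (\ref{R1}) and (\ref{R2}), with $K$ and the dimension of $M$ independent of $n$, such that
\begin{equation}
\bar Y_t=\phi(x_0)+\int_0^tB(\bar Y_s)ds+\int_0^t\big(G(\bar Y_s)+R_s\big)dW_s+r_t,\label{dec}
\end{equation}
where $\sup_{t\leq1}|r_t|=O(\varepsilon_n)$.
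\end{lemma}

\begin{proof}
For $t_k\leq t<t_{k+1}$, the function $Q^x_{t_{k+1}-t}\phi_n$ is smooth and solves the backward Kolmogorov equation with coefficients frozen at $x$. It\^o's formula along $X^n$ gives
\begin{equation}
\phi_n(x_{k+1})-\phi_n(x_k)=hL_h\phi_n(x_k)+\int_{I_k}H_tdW_t,\label{it}
\end{equation}
where $H_t=(\nabla Q^{x_k}_{t_{k+1}-t}\phi_n)(X^n_t)\,\sigma(x_k)$. We set
\[
R_t=H_t-(\nabla\phi\,\sigma)(X^n_t)
\]
and define $r$ by (\ref{dec}).

\emph{Proof of (\ref{R1}).} The functions $\nabla\phi$ and $\sigma$ are bounded and Lipschitz, and $\|\nabla Q^x_sw\|_\infty\leq Cs^{(\beta-1)/2}$. Therefore
\[
|R_t|\leq Ch^{1/2}\zeta_k+Ch(t_{k+1}-t)^{(\beta-1)/2},\quad t_k\leq t<t_{k+1},
\]
which implies (\ref{R1}). The same bound holds for $R'_t=H_t-\nabla\phi(X^n_t)\sigma(x_k)$.

\emph{Estimate of $r$.} Summing (\ref{it}), we get
\begin{align*}
r_{t_l}={}&h\big(w(x_0)-w(x_l)\big)+h\sum_{k<l}(L_h\phi_n-\lambda u)(x_k)\\
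&+\lambda\sum_{k<l}\int_{I_k}\big(u(x_k)-u(X^n_t)\big)dt.
\end{align*}
The first line is bounded by $C\varepsilon_n$, by Lemma \ref{l2}. Since $u$ has bounded first and second derivatives, each integral in the second line is $O(h^{3/2})$, and its conditional mean given $\F_{t_k}$ is $O(h^2)$. By the BDG inequality, $\max_l|r_{t_l}|=O(\varepsilon_n)$. For $t\in I_k$, It\^o's formula for $\phi(X^n)$ shows that
\[
|r_t-r_{t_k}|\leq Ch+\Big|\int_{t_k}^tR'_sdW_s\Big|.
\]
By Lemma \ref{l3}(ii), the maximum of the right side over $k$ and $t$ is $O(h\ln n)$, and $h\ln n\leq C\varepsilon_n$.

\emph{Proof of (\ref{R2}).} We have $\E[\int_{I_k}R_tdt|\F_{t_k}]=hg(x_k)$, where
\[
g(x)=(\nabla Q^x_h\phi_n)(x)\sigma(x)-\frac1h\int_0^hQ^x_s(\nabla\phi\,\sigma)(x)ds.
\]
Omitting the shift by the drift in $Q^x$ changes $g$ by $O(h)$. Indeed, $\nabla\phi$, $\nabla\phi\,\sigma$ and $h\nabla Q_h^xw$ have bounded Lipschitz constants. Hence $g=h\psi+O(h)$, where
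\[
\psi=(L_h^0\nabla\phi)\sigma+(T_h\nabla w)\sigma-\frac1h\int_0^h\frac{T_s-1}{h}(\nabla\phi\,\sigma)\,ds.
\]
By Lemma \ref{l1}(i), $\|\psi\|_\K\leq C$.

We use the It\^o--Tanaka trick once more, with $\chi=\Pi\psi$. Define martingales $M^1,M^2,M^3$ by
\begin{align*}
M^1_{k+1}-M^1_k&=h^{-1}\int_{I_k}R_tdt-g(x_k),\\
M^2_{k+1}-M^2_k&=\chi(x_{k+1})-\chi(x_k)-hL_h\chi(x_k),\\
M^3_{k+1}-M^3_k&=\sigma(x_k)(W_{t_{k+1}}-W_{t_k}).
\end{align*}
By (\ref{R1}) and Lemma \ref{l1}(iii), each increment is a variable bounded by $Ch^{1/2}\zeta_k$ minus its conditional mean. So $M=(M^1,M^2,M^3)$ is admissible. Since $g=hL_h\chi+O(h)$ in the supremum norm,
\[
\Big|\frac1h\int_{t_k}^{t_l}R_tdt\Big|\leq|M^1_l-M^1_k|+|M^2_l-M^2_k|+|\chi(x_l)-\chi(x_k)|+C(t_l-t_k).
\]
Finally, $|\chi(x_l)-\chi(x_k)|\leq C(|M^3_l-M^3_k|+t_l-t_k+h^{1/2})$ by Lemma \ref{l1}(iii). This proves (\ref{R2}).
\end{proof}

\emph{Rate of convergence.} Let $\hat Y$ solve (\ref{Yhat}) with this $R$ and $y_0=\phi(x_0)$. The integral $\int R\,dW$ cancels in $\bar Y-\hat Y$. Since $B$ and $G$ are Lipschitz, the BDG and Gronwall inequalities give
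\[
\sup_{t\leq1}|\bar Y_t-\hat Y_t|=O(\varepsilon_n).
\]
Recall that $Y=\phi(X)$ and that $\phi^{-1}$ is $2$-Lipschitz. By Proposition \ref{abs},
\[
\WW_p(X^n,X)\leq2\WW_p(\bar Y,Y)\leq2\WW_p(\bar Y,\hat Y)+2\WW_p(\hat Y,Y)\leq C\varepsilon_n.
\]
Proposition \ref{pro1} is proved.

\subsection{Proof of Proposition \ref{pro2}}

For small times, $\ln X$ has Gaussian increments, while those of $\ln X^n$ are slightly skewed. We construct a Lipschitz functional that gains an amount of order $h$ from this skewness on each dyadic scale.

\emph{The functional.} Let $N=2^\nu$ with $\sqrt n/2<N\leq\sqrt n$. Let $\kappa=10^{-5}$, and let $A\geq1$ be a constant to be chosen. Consider the dyadic blocks $I$ of $\{1,\dots,N\}$, and put $l_I=A(h\,\#I)^{1/2}$. For $z\in\R^N$ set $F_{\{j\}}(z)=z_j$. If $I$ has left half $I'$ and right half $I''$, set
\[
F_I=\tfrac12(F_{I'}+F_{I''})+\kappa l_I\sin D_I,\qquad D_I=(F_{I''}-F_{I'})/l_I.
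\]
The partial derivatives of $F_I$ with respect to $F_{I'}$ and $F_{I''}$ are
\[
p'=\tfrac12-\kappa\cos D_I,\qquad p''=\tfrac12+\kappa\cos D_I.
\]
They are positive and add up to one. By induction, $F_I$ is nondecreasing in each $z_j$, commutes with the addition of a constant, and is $1$-Lipschitz in the maximum norm. Since $F_I(0)=0$, it lies between $\min_Iz_j$ and $\max_Iz_j$. Let $F=F_{\{1,\dots,N\}}$.

\emph{Estimates of derivatives.} Write $z_j=y_1+\dots+y_j$ and $\partial_k=\partial/\partial y_k$. Then $0\leq\partial_kF_I\leq1$. For $k\in I$ let $d_k=\partial_k(F_{I''}-F_{I'})$. It equals $1-\partial_kF_{I'}$ if $k\in I'$, and $\partial_kF_{I''}$ if $k\in I''$. Thus $0\leq d_k\leq1$.

Let $H$ be the half of $I$ that contains $k$, and let $p$ be the corresponding one of $p',p''$. Then $\partial_kd_k=\pm\partial_k^2F_H$, and
\begin{align}
\partial_k^2F_I&=p\,\partial_k^2F_H-\kappa l_I^{-1}d_k^2\sin D_I,\label{f2}\\
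\partial_k^3F_I&=p\,\partial_k^3F_H-3\kappa l_I^{-1}d_k(\partial_kd_k)\sin D_I-\kappa l_I^{-2}d_k^3\cos D_I.\label{f3}
\end{align}
Since $l_I=\sqrt2\,l_H$ and $\sqrt2\,p\leq4/5$, induction in (\ref{f2}) gives $|\partial_k^2F_I|\leq5\kappa/l_I$. The middle term in (\ref{f3}) is therefore at most $22\kappa^2l_I^{-2}$ in absolute value.

For $k\in I'$ we have $\partial_kF_I\geq p''\geq2/5$. So the average of $\partial_kF_I$ over $k\in I$ is at least $1/5$, and this is also true for one-point blocks. Applying it to $I''$, we see that the average of $d_k$ over $I$ is at least $1/10$. By Jensen's inequality, the average of $d_k^3$ lies in $[10^{-3},1]$.

Put $c_I=-h\sum_{k\in I}\partial_k^3F_I$. By (\ref{f3}) and $\cos D\geq1-D^2/2$,
\[
c_I\geq p'c_{I'}+p''c_{I''}+\frac{\kappa}{2A^2}\big(10^{-3}-D_I^2\big).
\]
We iterate this down to the one-point blocks, where $c_I=0$. The products of the weights $p',p''$ form a probability distribution on $\{1,\dots,N\}$, and $|D_I|\leq\osc(z;I)/l_I$. Hence
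\begin{equation}
-h\sum_{k=1}^N\partial_k^3F\geq\frac{\kappa}{2A^2}\Big(\frac{\nu}{10^3}-\frac{\Sigma(z)}{A^2}\Big),\qquad\Sigma(z)=\max_j\sum_{I\ni j}\frac{\osc(z;I)^2}{h\,\#I}.\label{low}
\end{equation}
The same recursions give
\begin{equation}
h\sum_{k=1}^N|\partial_k^3F|\leq C\nu,\qquad h\sum_{k=1}^N\big(|\partial_k^2F|+|\partial_kF|\big)\leq C,\label{up}
\end{equation}
the second because $|\partial_k^2F|\leq(hN)^{-1/2}$ and $|\partial_kF|\leq1$.

\emph{Interpolation.} Let $\ell$ be a smooth compactly supported function with $\ell(x)=\ln(1+x)$ for $|x|\leq1/2$. Let $w_k=W_{t_k}-W_{t_{k-1}}$. For $r\in[0,1]$ let $z^r$ be the sequence of partial sums of $y^r(w_k)$, where
\[
y^r(w)=(1-r)(w-h/2)+r\ell(w).
\]
We have $|\E y^r(w_k)|\leq Ch$, and $z^r$ minus its mean is an admissible martingale. By Lemma \ref{l3}(i), $\E\Sigma(z^r)\leq C\ln n\leq C\nu$ for large $n$, uniformly in $r$. So we can fix $A$, independent of $n$, such that (\ref{low}) gives
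\begin{equation}
-h\sum_k\E\,\partial_k^3F(z^r)\geq c\ln n,\quad r\in[0,1].\label{low2}
\end{equation}

Next,
\[
\frac{d}{dr}\E F(z^r)=\sum_k\E\big[\partial_kF(z^r)\,(\ell(w_k)-w_k+h/2)\big],
\]
and $\ell(w)-w+h/2$ differs from $-\frac12(w^2-h)+\frac13w^3$ by at most $Cw^4$. Regard $\partial_kF(z^r)$ as a function $f$ of $w_k$. Gaussian integration by parts gives
\[
\E[f\,(w_k^2-h)]=h^2\E f'',\qquad\E[f\,w_k^3]=h\E[f'\,(w_k^2+2h)].
\]
Here $f'=\partial_k^2F\,(y^r)'$ and $f''=\partial_k^3F\,((y^r)')^2+\partial_k^2F\,(y^r)''$. The derivatives of $y^r$ are bounded, and $|(y^r)'(w)^2-1|\leq C|w|$. By (\ref{up}) and the bounds following it,
\[
\Big|\frac{d}{dr}\E F(z^r)+\frac{h^2}{2}\sum_k\E\,\partial_k^3F(z^r)\Big|\leq Ch\big(1+\nu\,\E\max_k|w_k|\big)\leq Ch.
\]
With (\ref{low2}) this yields, for large $n$,
\begin{equation}
\E F(z^1)-\E F(z^0)\geq ch\ln n.\label{gap}
\end{equation}

\emph{Return to the SDE.} Since $t_N\leq n^{-1/2}$, the event
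\[
\sup_{t\leq t_N}|W_t-t/2|\leq\tfrac1{10},\quad\max_{j\leq N}|z^1_j|\leq\tfrac1{10},\quad\max_{j\leq N}|w_j|\leq\tfrac1{10}
\]
has probability at least $1-C_qn^{-q}$ for every $q$. On this event $X_{t_j}=\exp z^0_j$ and $X^n_{t_j}=\exp z^1_j$ for $j\leq N$. The functional
\[
\Psi(x)=F\big(\ell(x_{t_1}-1),\dots,\ell(x_{t_N}-1)\big),\quad x\in C([0,1]),
\]
is bounded by $\|\ell\|_\infty$ and has Lipschitz constant at most $\|\ell'\|_\infty$. On the event above, $\Psi(X)=F(z^0)$ and $\Psi(X^n)=F(z^1)$. Since $F(z^r)=O(1)$, (\ref{gap}) implies $\E\Psi(X^n)-\E\Psi(X)\geq ch\ln n$ for large $n$. Proposition \ref{pro2} follows.

\subsection{Proof of Proposition \ref{pro3}}

Take
\[
b_n(x^1,x^2)=n^{-\beta/2}\big(\sin(\sqrt n\,x^1),\ \cos(\sqrt n\,x^1)\big).
\]
The $\beta$-H\"older norms of these drifts are bounded. Put $\eta=n^{-(1+\beta)/2}$. The process $y_s=\sqrt n\,X^1_{s/n}$ solves $dy_s=\eta\sin y_s\,ds+dW'_s$, where $W'$ is a standard Wiener process. The sequence $\bar y_k=\sqrt n\,X^{n,1}_{t_k}$ is its Euler approximation with step $1$. With $m(s)=\E\cos y_s$ and $\bar m_k=\E\cos\bar y_k$, the second coordinates satisfy
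\[
\E X^2_1=n^{-\beta/2}\,\frac1n\int_0^nm(s)ds,\qquad\E X^{n,2}_1=n^{-\beta/2}\,\frac1n\sum_{k<n}\bar m_k.
\]

By It\^o's formula, $\frac{d}{ds}\E\cos2y_s=-2\E\cos2y_s+O(\eta)$. Hence $\E\sin^2y_s=\frac12+O(e^{-2s}+\eta)$, and
\[
m'(s)=-\tfrac12m(s)-\eta\,\E\sin^2y_s=-\tfrac12m(s)-\tfrac12\eta+O(\eta e^{-2s}+\eta^2).
\]
Integration over $[0,n]$ gives
\[
\frac1n\int_0^nm(s)ds=-\eta+O(\eta^2+n^{-1}).
\]

For the scheme, $\E\cos2\bar y_{k+1}=e^{-2}\E\cos2\bar y_k+O(\eta)$, and therefore
\[
\sqrt e\,\bar m_{k+1}=\E\cos(\bar y_k+\eta\sin\bar y_k)=\bar m_k-\tfrac12\eta+O(\eta e^{-2k}+\eta^2).
\]
Summation over $k<n$ gives
\[
\frac1n\sum_{k<n}\bar m_k=-\frac{\eta}{2(\sqrt e-1)}+O(\eta^2+n^{-1}).
\]
Now $2(\sqrt e-1)\neq1$ and $\eta^2+n^{-1}=o(\eta)$. So for large $n$,
\[
|\E X_1^{n,2}-\E X_1^2|\geq cn^{-\beta/2}\eta=cn^{-1/2-\beta},
\]
as claimed.

\section{Appendix}

We state here the general results used above. The class $S^m_{1,0}$ consists of the smooth symbols $p$ with $|\partial_x^\gamma\partial_\xi^\alpha p(x,\xi)|\leq C_{\alpha\gamma}(1+|\xi|)^{m-|\alpha|}$ for all $\alpha,\gamma$. The best constants are its seminorms. The operator with symbol $p$ is
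\[
p(x,D)f(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}p(x,\xi)\hat f(\xi)d\xi.
\]

\begin{lemma}
\label{pdo}(See \cite{ta}, Chapters 7 and 13, and \cite{bcd}, Section 2.8.)

(i) If $p\in S^m_{1,0}$ and $s\in\R$, then $p(x,D)$ maps $C^s$ into $C^{s-m}$. Its norm is bounded in terms of finitely many seminorms of $p$.

(ii) If $p\in S^m_{1,0}$ and $p'\in S^{m'}_{1,0}$, then $p(x,D)p'(x,D)-(pp')(x,D)$ has a symbol in $S^{m+m'-1}_{1,0}$. Each of its seminorms is bounded in terms of finitely many seminorms of $p$ and $p'$.

(iii) Let $f_j,g_j$, $j\geq-1$, be the Littlewood--Paley blocks of $f,g$, so that $|f|_s=\sup_j2^{js}\|f_j\|_\infty$. Put
\[
f\prec g=\sum_{i\leq j-2}f_ig_j,\qquad f\odot g=\sum_{|i-j|\leq1}f_ig_j.
\]
For bounded H\"older functions, $fg=f\prec g+g\prec f+f\odot g$. For $s\in\R$ and $r<0$,
\[
|f\prec g|_s\leq C\|f\|_\infty|g|_s,\qquad|f\prec g|_{s+r}\leq C|f|_r|g|_s.
\]
\end{lemma}

The next statement is the integration by parts formula of Bismut \cite{bi}. It follows from the Clark--Ocone formula and the It\^o isometry. For that formula and for the derivative of $Z$, see \cite{nu}, Sections 1.3, 2.2 and 2.3. No differentiability of the direction $v$ is required.

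\begin{lemma}
\label{ibp}Let $W$ be an $(\F_t)$-Wiener process on a bounded time interval. Let $\Phi$ be a functional of $W$ in the Malliavin--Sobolev space $\mathbb{D}^{1,2}$. Let $v$ be $(\F_t)$-progressively measurable, with $v=0$ on $[0,s)$ and $\E\int|v_r|^2dr<\infty$. Then
\[
\E\big[\Phi\,\delta(v)\big|\F_s\big]=\E\Big[\int D_r\Phi\cdot v_r\,dr\Big|\F_s\Big].
\]
If (\ref{BG}) holds and $Z$ solves (\ref{Y}) from a deterministic point, then $Z_t\in\mathbb{D}^{1,q}$ for all $q<\infty$, and $D_rZ_t=J_tJ_r^{-1}G(Z_r)1_{r\leq t}$.
\end{lemma}

The last lemma converts a bound on a vector field into a coupling. Inequalities of this form are due to Peyre \cite{pe} and Ledoux \cite{le}. We include the argument because we need an arbitrary norm.

\begin{lemma}
\label{tr}Let $p\geq2$, and let $\WW_p$ be defined by a norm $\|\cdot\|$ on $\R^l$. Let $\mu_0,\mu_1$ be probability measures and $v\in L_p(\mu_0;\R^l)$. Assume that
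\[
\int F\,d\mu_1-\int F\,d\mu_0=\int\nabla F\cdot v\,d\mu_0,\quad F\in C_0^\infty(\R^l).
\]
Then $\WW_p(\mu_0,\mu_1)\leq p\big(\int\|v\|^pd\mu_0\big)^{1/p}$.
\end{lemma}

\begin{proof}
For $0\leq r<1$ let $\mu_r=(1-r)\mu_0+r\mu_1$ and $v_r=v\,d\mu_0/d\mu_r$. Then $\partial_r\mu_r+\operatorname{div}(v_r\mu_r)=0$. Since $d\mu_0/d\mu_r\leq(1-r)^{-1}$,
\[
\int\|v_r\|^qd\mu_r\leq(1-r)^{1-q}\int\|v\|^qd\mu_0,\quad1\leq q\leq p.
\]
For $q=3/2$ this is integrable in $r$. By the superposition principle (\cite{ags}, Theorem 8.2.1), there is a random absolutely continuous curve $(\gamma_r)_{r\in[0,1]}$ such that $\gamma_r$ has law $\mu_r$ and $\dot\gamma_r=v_r(\gamma_r)$ for almost every $r$. By Minkowski's inequality,
\[
\big(\E\|\gamma_1-\gamma_0\|^p\big)^{1/p}\leq\Big(\int\|v\|^pd\mu_0\Big)^{1/p}\int_0^1(1-r)^{1/p-1}dr,
\]
and the last integral equals $p$.
\end{proof}

\begin{thebibliography}{99}
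\bibitem{ajk1}A. Alfonsi, B. Jourdain and A. Kohatsu-Higa, Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme, Ann. Appl. Probab. 24 (2014), 1049--1080.

\bibitem{ajk2}A. Alfonsi, B. Jourdain and A. Kohatsu-Higa, Optimal transport bounds between the time-marginals of a multidimensional diffusion and its Euler scheme, Electron. J. Probab. 20 (2015).

\bibitem{ags}L. Ambrosio, N. Gigli and G. Savar\'e, Gradient Flows in Metric Spaces and in the Space of Probability Measures, 2nd ed., Birkh\"auser, 2008.

\bibitem{bcd}H. Bahouri, J.-Y. Chemin and R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.

\bibitem{bt}V. Bally and D. Talay, The law of the Euler scheme for stochastic differential equations I, Probab. Theory Related Fields 104 (1996), 43--60.

\bibitem{bi}J.-M. Bismut, Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions, Z. Wahrsch. Verw. Gebiete 56 (1981), 469--505.

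\bibitem{bdg}O. Butkovsky, K. Dareiotis and M. Gerencs\'er, Approximation of SDEs: a stochastic sewing approach, Probab. Theory Related Fields 181 (2021), 975--1034.

\bibitem{cg}E. Cl\'ement and A. Gloter, An application of the KMT construction to the pathwise weak error in the Euler approximation of one-dimensional diffusion process with linear diffusion coefficient, Ann. Appl. Probab. 27 (2017), 2419--2454.

\bibitem{da}A. M. Davie, KMT theory applied to approximations of SDE, in: Stochastic Analysis and Applications 2014, Springer, 2014, 185--201.

\bibitem{fgp}F. Flandoli, M. Gubinelli and E. Priola, Flow of diffeomorphisms for SDEs with unbounded H\"older continuous drift, Bull. Sci. Math. 134 (2010), 405--422.

\bibitem{ho}T. Holland, On the weak rate of convergence for the Euler--Maruyama scheme with H\"older drift, Stochastic Process. Appl. 174 (2024).

\bibitem{jm}B. Jourdain and S. Menozzi, Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift!, arXiv:2604.20323.

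\bibitem{kmt}J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's and the sample DF. I, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131.

\bibitem{kr}N. V. Krylov, Lectures on Elliptic and Parabolic Equations in H\"older Spaces, Amer. Math. Soc., 1996.

\bibitem{ks}A. Kulik and M. Scheutzow, Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach, Ann. Probab. 48 (2020), 3041--3076.

\bibitem{kp}T. G. Kurtz and P. Protter, Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs, in: Stochastic Analysis, Academic Press, 1991, 331--346.

\bibitem{le}M. Ledoux, On optimal matching of Gaussian samples, Zap. Nauchn. Sem. POMI 457 (2017), 226--264.

\bibitem{mp}R. Mikulevi\v{c}ius and E. Platen, Rate of convergence of the Euler approximation for diffusion processes, Math. Nachr. 151 (1991), 233--239.

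\bibitem{mx}R. Mikulevi\v{c}ius and F. Xu, On the rate of convergence of strong Euler approximation for SDEs driven by Levy processes, arXiv preprint, August 2016.

\bibitem{nu}D. Nualart, The Malliavin Calculus and Related Topics, 2nd ed., Springer, 2006.

\bibitem{pe}R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, ESAIM Control Optim. Calc. Var. 24 (2018), 1489--1501.

\bibitem{tt}D. Talay and L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, Stochastic Anal. Appl. 8 (1990), 483--509.

\bibitem{ta}M. E. Taylor, Partial Differential Equations, Vols. II and III, 2nd ed., Springer, 2011.
\end{thebibliography}

\end{document}
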